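\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Limit shapes of level sets in parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that spreading solutions of $\partial_tu=\Delta u+f(t,u)$ with compactly supported data have a limit shape. For every level in the basin of the invading state, the level set has radius $R(t)+s(e)+o(1)$ in the direction $e$, where $R$ does not depend on the solution and $s$ does not depend on the level. The only structural assumption is the linear stability of the invading state. The result thus covers KPP, monostable, ignition and bistable terms with arbitrary time dependence. Next, we show that, for each such equation, the shapes $s$ are dense among continuous functions on the sphere, up to constants. Lastly, we answer in the negative a question of Rossi on the width of the interface.
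\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the large time geometry of the solutions of
\begin{equation}\label{evol}
\partial_t u=\Delta u+f(t,u),\quad t>0,\ x\in\R^N,\qquad N\geq2,
\end{equation}
which start from a compactly supported datum and invade the whole space. By the reflection argument of Jones \cite{Jones}, their upper level sets are eventually star-shaped:
\begin{equation}\label{rho}
\{x\in\R^N: u(t,x)>\theta\}=\{re: e\in S^{N-1},\ 0\leq r<\rho_\theta(t,e)\}.
\end{equation}
Rossi \cite{Rossi} deduced that the oscillation of $\rho_\theta(t,\cdot)$ stays bounded, whatever $f$ is. He also showed, for linear and KPP terms, that the level sets need not converge to spheres. This leaves the problem of describing the bounded deviation from a sphere. Does it converge? If so, which limits can occur?

Convergence is known for two autonomous equations. In the bistable case, nearly radial solutions were studied by Yagisita \cite{Yagisita} and Roussier \cite{Roussier}, and general ones by Roquejoffre and Roussier-Michon \cite{RR}. The case $f(u)=u-u^2$ is due to Roquejoffre, Rossi and Roussier-Michon \cite{RRR}. These works locate the interface up to $O(1)$ and then compare the solution with a travelling front. The mechanism is different in the two cases: it is the stability of the front in the first, and the behaviour of the leading edge in the second. A convergent angular shift is expected for ignition terms in \cite[Section 5]{RR}, and for multistable terms in \cite[Section 1.3]{DM}. It has recently been obtained for autonomous Stefan problems by Liang and Zhen \cite{LZ}. For time-dependent ignition and bistable terms on the line, convergence to a shift of a transition front holds under conditions which force the interface to have bounded width, see Zlato\v s \cite{Zlatos}.

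Here we show that the existence of a limit shape is a general property of \eqref{evol}. It follows from the stability of the invading state alone. We use no front and no spreading speed, and we never determine the position of the interface. In the generality we consider, a spreading speed need not exist, and the interface may be as wide as a multiple of $t$.

\subsection{Hypotheses and main results}

Throughout the paper, $f:[0,+\infty)\times[0,1]\to\R$ is locally H\"older continuous, is Lipschitz continuous in its second variable with a constant $K$ independent of $t$, and satisfies $f(t,0)=f(t,1)=0$. We require the state $1$ to be linearly stable on average: there are $\eta\in(0,1)$, $\kappa,L>0$ and a bounded continuous function $\mu$ such that
\begin{equation}\label{stable}
\forall t\geq0,\ z\in[1-\eta,1],\qquad f(t,z)\geq\mu(t)(1-z),\qquad \int_t^{t+L}\mu\geq\kappa L.
\end{equation}
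For a smooth autonomous term, this just says that $f'(1)<0$. Nothing more is assumed on $f$ below $1-\eta$. Let $\Phi(t,\tau,\theta)$ be the solution of $z'=f(t,z)$ with $z(\tau)=\theta$. The basin of the state $1$ is delimited by
\[
\theta_0:=\inf\Big\{\theta\in(0,1): \lim_{t\to+\infty}\ \inf_{\tau\geq0}\Phi(\tau+t,\tau,\theta)=1\Big\}<1.
\]

Initial data are continuous and compactly supported, with values in $[0,1]$.

\begin{definition}
A solution $u$ is \emph{spreading} if there is a positive nondecreasing function $\ell$ such that
\begin{equation}\label{spreading}
\lim_{t\to+\infty}\ \min_{|x|\leq\ell(t)}u(t,x)=1,\qquad \int^{+\infty}\frac{dt}{\ell(t)^2}<+\infty.
\end{equation}
\end{definition}

Any solution which invades with a positive speed is spreading. If spreading solutions exist then, by comparison, some of them have a radially nonincreasing datum. We fix one of these, $U=U(t,|x|)$, extend it evenly in its second variable, and call $R_\theta(t)$ the radius of its level set $\{U=\theta\}$. Our main result is the following.

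\begin{theorem}\label{thm:shape}
Assume \eqref{stable}. Let $u$ be a spreading solution of \eqref{evol} with datum supported in a ball $B_\delta$. There is a function $s:S^{N-1}\to\R$, with $|s(e)-s(e')|\leq\delta|e-e'|$, such that
\begin{equation}\label{shape}
\lim_{t\to+\infty}\big(\rho_\theta(t,e)-R_\theta(t)\big)=s(e),
\end{equation}
uniformly in $e\in S^{N-1}$ and locally uniformly in $\theta\in(\theta_0,1)$. Moreover,
\begin{equation}\label{profile}
\lim_{t\to+\infty}\Big(u(t,x)-U\big(t,|x|-s(x/|x|)\big)\Big)=0
\end{equation}
uniformly in $0<|x|\leq R_\theta(t)+\Lambda$, for any $\theta\in(\theta_0,1)$ and $\Lambda>0$.
\end{theorem}

We call $s$ the \emph{limit shape} of $u$. Another choice of $U$ changes it by a constant. By \eqref{shape}, the difference between the circumradius and the inradius of the set \eqref{rho}, which is the quantity studied in \cite{Rossi}, converges to
\[
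\min_{\xi\in\R^N}\max_{e}\big(s(e)-\xi\cdot e\big)-\max_{\xi\in\R^N}\min_{e}\big(s(e)-\xi\cdot e\big).
\]
Hence the level sets above $\theta_0$ become spherical if and only if $s$ is the restriction of an affine function.

The normalization of the invading state is not restrictive. If $p(t)$ solves the ODE and stays between two positive constants, one can consider $u/p$. For example, the term $z(a(t)-b(t)z)$, with $a,b$ between positive constants, becomes $b(t)p(t)z(1-z)$. The saturation itself is essential, because \eqref{shape} fails for linear equations, see Remark \ref{rk:linear}.

For the classical types of reaction, the convergence holds in the whole space. Consider the condition
\begin{equation}\label{classical}
\begin{cases}
f(t,z)\geq g(z),\quad g\text{ Lipschitz},\quad g(0)=g(1)=0,\quad g'(1)<0,\\[1mm]
\exists\,\vartheta\in[0,1),\quad g\leq0\text{ in }[0,\vartheta],\quad g>0\text{ in }(\vartheta,1),\quad \int_0^1g>0 .
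\end{cases}
\end{equation}

\begin{corollary}\label{cor:classical}
Under \eqref{classical}, Theorem \ref{thm:shape} applies to every solution which tends to $1$ locally uniformly, and $\theta_0\leq\vartheta$. If in addition $f(t,z)\leq0$ for $z\in[0,\vartheta]$, then \eqref{profile} holds uniformly in $\R^N\setminus\{0\}$.
\end{corollary}

The last condition is void for monostable terms ($\vartheta=0$), whether they are of KPP type or not, and however degenerate they are at $0$. It also holds for ignition and bistable terms with threshold $\vartheta$. In particular, the corollary yields the angular shifts of \cite{RR,RRR}, as well as the one expected in the ignition case. Unlike those papers, we give no expansion of $R_\theta(t)$. For multistable terms, Theorem \ref{thm:shape} describes the uppermost front only.

Our second result says that the equation imposes no approximate constraint on the limit shape.

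\begin{theorem}\label{thm:dense}
Assume that \eqref{stable} holds and that \eqref{evol} has a spreading solution. For any $\sigma\in C(S^{N-1})$ and $\eps>0$, there are a spreading solution, with limit shape $s$, and a constant $\lambda$ such that $|s-\sigma-\lambda|\leq\eps$ on $S^{N-1}$.
\end{theorem}

Under a hypothesis implied by \eqref{classical}, it is shown in \cite[Theorem 3.1]{Rossi} that two level sets above $\vartheta$ are at bounded distance along a sequence of times. It is asked there whether they remain so at all large times. They do not.

\begin{theorem}\label{thm:width}
There are a term $f$ satisfying \eqref{classical} with $\vartheta=1/2$, and a radial spreading solution $U$, such that
\[
\forall\ \tfrac12<\theta'<\theta<1,\qquad \limsup_{t\to+\infty}\frac{R_{\theta'}(t)-R_\theta(t)}{t}>0 .
\]
\end{theorem}

Thus the level sets in Theorem \ref{thm:shape} share the same limit shape even when they are arbitrarily far apart.

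Let us outline the proof of Theorem \ref{thm:shape}. As in the phase plane analysis of Fife and McLeod \cite{FM}, we take the level $z$ as an independent variable. The distance $D(t,z)$ between the level sets of two radial solutions then solves a linear equation
\[
D_t=(aD_z)_z-f(t,z)D_z+qD,
\]
where $q$ is integrable in time by \eqref{spreading}. We have no lower bound on $a$, and hence no Harnack inequality. The main point is that none is needed. The solutions of the equation with $q=0$ which are monotone in $z$ obey a monotonicity formula, which forces them to converge, and $D$ is close to a difference of two of them. The general case is reduced to the radial one by squeezing $u$, along a given ray, between two radial solutions with distant centres. Enclosing balls with a distant centre are also used in \cite{LZ} to identify the shift.

\section{Preliminary estimates}

We first fix some notation. Unless otherwise stated, $C$ denotes constants depending only on $N$ and $f$.

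The function $\Theta(t):=\frac1L\int_0^L\int_t^{t+\sigma}\mu(\tau)\,d\tau\,d\sigma$ is bounded, as is its derivative, and $\Theta'\geq\kappa-\mu$. Set $Y:=\eta e^{\Theta-\sup\Theta}$ and $Y_*:=\inf Y>0$. Then \eqref{stable} gives
\begin{equation}\label{Y}
f(t,z)+\frac{Y'(t)}{Y(t)}(1-z)\geq\kappa(1-z)\qquad\text{for }1-Y(t)\leq z\leq1 .
\end{equation}
In particular $\theta_0\leq1-Y_*$.

In \eqref{spreading}, we can replace $\ell(t)$ by $\inf_\tau(\ell(\tau)+|t-\tau|)$, which lies between $\min\{\ell(t/2),t/2\}$ and $\ell(t)$, and then mollify backward in time. We thus assume that $\ell$ is smooth and $0\leq\ell'\leq1$. Taking a minimum beforehand, we can use the same $\ell$ for any two spreading solutions. We set
\[
\beta(t):=\ell(t)^{-8},\qquad \zeta(t):=1-\beta(t),\qquad \omega(t):=\int_t^{+\infty}\ell^{-2}.
\]
Notice that $\omega\geq1/\ell$, because $\ell'\leq1$, and that $t/\ell(t)^2\leq2\omega(t/2)\to0$. We fix $T_0\geq1$ such that
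\[
\forall t\geq T_0,\qquad t\leq\ell(t)^2,\qquad 4\beta(t)\leq Y_*,\qquad \omega(t)\leq1 .
\]

In this section $u$ is a nontrivial solution with datum $u_0$ supported in $B_\delta$. Comparison with planar exponentials gives
\begin{equation}\label{upper}
u(t,x)\leq e^{(K+1)t+\delta-|x|}.
\end{equation}
The first lemma is the standard reflection argument, see \cite{Jones,Rossi}.

\begin{lemma}\label{lem:reflection}
For $t>0$, the function $u(t,\cdot)$ is strictly decreasing along the rays from the origin, outside $B_\delta$. If $u(t,\rho e)=u(t,\rho'e')$ with $\rho,\rho'>0$ and $e,e'\in S^{N-1}$, then
\begin{equation}\label{lip}
|\rho-\rho'|\leq\delta|e-e'|+\frac{4\delta^2}{\rho+\rho'} .
\end{equation}
\end{lemma}

\begin{proof}
If $|x|^2-|x'|^2>2\delta|x-x'|$, then $B_\delta$ and $x'$ lie on the same side of the hyperplane bisecting $x$ and $x'$. Comparing $u$ with its reflection in this hyperplane, we get $u(t,x)<u(t,x')$. This gives the monotonicity. For $x=\rho e$ and $x'=\rho'e'$ on the same level set, it gives $|\rho-\rho'|(\rho+\rho')\leq2\delta|x-x'|$. Hence $|\rho-\rho'|\leq2\delta$, so that $|x-x'|\leq2\delta+\frac12(\rho+\rho')|e-e'|$, and \eqref{lip} follows.
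\end{proof}

The same reflection, with Hopf's lemma, shows that a solution $V(t,r)$ whose datum is radially nonincreasing and nonconstant satisfies $V_r<0$ for $r>0$ at all later times.

\begin{lemma}\label{lem:gradient}
There is $C_0=C_0(N,K)$ such that
\begin{equation}\label{gradient}
|\nabla u|\leq C_0(1-u)^{3/4}
\end{equation}
for $t\geq1$. If a solution $v$ with values in $[0,1]$ starts, at time $T$, from a Lipschitz function satisfying \eqref{gradient} a.e., then $|\nabla v|\leq C(1-v)^{3/4}$ for all $t>T$.
\end{lemma}

\begin{proof}
Let $w$ be $1-u$ or $1-v$. Then $0\leq w\leq1$ and $|w_t-\Delta w|\leq Kw$, whence $e^{\tau\Delta}w(t-\tau)\leq e^{K\tau}w(t)$. If $|\phi|\leq w(t-\tau)$ and $\tau\leq1$, H\"older's inequality with respect to the heat kernel yields
\[
|\nabla e^{\tau\Delta}\phi|\leq C\tau^{-1/2}\big(e^{\tau\Delta}|\phi|^{4/3}\big)^{3/4}\leq C\tau^{-1/2}w(t)^{3/4}.
\]
Duhamel's formula on $[t-1,t]$ gives the estimate once a unit of time has elapsed. For $v$ and $t\in(T,T+1]$ we use the formula on $[T,t]$. Its first term is bounded by $C_0e^{(t-T)\Delta}(w(T)^{3/4})\leq Cw(t)^{3/4}$, by Jensen's inequality.
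\end{proof}

The next two lemmas control the levels close to $0$ and to $1$ respectively.

\begin{lemma}\label{lem:tail}
\emph{(i)} For $t>0$ and $x_0\in\R^N$ we have, uniformly in $e\in S^{N-1}$,
\[
\lim_{r\to+\infty}\Big(r-2\sqrt{t\,|\ln u(t,x_0+re)|}\Big)=\max_{\xi\in\supp u_0}(\xi-x_0)\cdot e .
\]
\emph{(ii)} Let $V$ be a radial solution for $t\geq T\geq1$, with values in $(0,1)$, and let $h\in\R$. If
\begin{equation}\label{tail}
\lim_{r\to+\infty}\Big(r-2\sqrt{t\,|\ln V(t,r)|}\Big)=h
\end{equation}
holds at $t=T$, then it holds locally uniformly in $t\in[T,+\infty)$.
\end{lemma}

\begin{proof}
(i) We may take $x_0=0$. Call $h(e)$ the right-hand side. The ratio between $u(t,re)$ and
\[
(4\pi t)^{-N/2}e^{-r^2/4t}\int e^{(2r\,e\cdot\xi-|\xi|^2)/4t}u_0(\xi)\,d\xi
\]
lies in $[e^{-Kt},e^{Kt}]$. For each $\eps>0$, the integral of $u_0$ over $B_\eps(\xi)$ has a positive lower bound for $\xi\in\supp u_0$. Hence $\ln u(t,re)=-(r-h(e))^2/4t+o(r)$ uniformly in $e$, which is the claim.

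(ii) The function $\gamma_k:=e^{-(r-k)^2/4t}$ satisfies
\[
(\partial_t-\Delta)\gamma_k=\Big(\frac1{2t}+\frac{(N-1)(r-k)}{2tr}\Big)\gamma_k ,
\]
and the factor in brackets is bounded for $t,r\geq1$. Fix $\eps>0$ and $T'>T$. For $\Lambda$ large, the inequalities $e^{-\Lambda t}\gamma_{h-\eps}\leq V\leq e^{\Lambda t}\gamma_{h+\eps}$ hold on the parabolic boundary of $[T,T']\times\{r\geq1\}$, and then inside by comparison. As $\eps$ is arbitrary, this proves (ii).
\end{proof}

Let $\br{x}:=\sqrt{1+|x|^2}$, and fix $\nu>0$ with $\nu(1+N+\nu)\leq\kappa$. Given $b\geq0$, we consider the following property of a solution $v$ at time $t$:
\begin{equation}\label{wake}
1-v(t,x)\leq Y(t)\,e^{\nu(\br{x}-\ell(t)+b)}\qquad\text{whenever }\br{x}\leq\ell(t)-b .
\end{equation}
It becomes weaker as $b$ increases. For $t$ larger than a time which depends on $b$ but not on $v$, it implies that
\begin{equation}\label{core}
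v(t,x)>\zeta(t)\qquad\text{for }|x|\leq\ell(t)/2 .
\end{equation}

\begin{lemma}\label{lem:wake}
Suppose that a solution $v$ satisfies \eqref{wake} at time $T$, and that $v\geq1-Y_*$ on $\{\br{x}=\ell(t)-b\}$ for $t\in[T,T']$. Then \eqref{wake} holds for all $t\in[T,T']$. Every spreading solution satisfies \eqref{wake} for some $b$ and all large $t$.
\end{lemma}

\begin{proof}
Call $w$ the right-hand side of \eqref{wake}. In the region considered we have $w\leq Y$ and, by \eqref{Y},
\[
w_t-\Delta w\geq(Y'/Y-\kappa)w\geq-f(t,1-w).
\]
So $1-w$ is a subsolution, and the first statement follows by comparison. For the second one, take $T$ so large that the minimum in \eqref{spreading} exceeds $1-Y_*$ for $t\geq T$. With $b=\ell(T)$, the region is empty at time $T$.
\end{proof}

\section{The convergence result}

We start from the linear equation. We then treat two radial solutions, and finally the general case.

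\subsection{A monotonicity formula}

In the region $\{t>T,\ 0<z<\zeta(t)\}$, with $T\geq T_0$, consider the operator
\begin{equation}\label{L}
\cL H:=H_t-(aH_z)_z+f(t,z)H_z,\qquad 0<a(t,z)\leq C(1-z)^{3/2},
\end{equation}
where $a$ and $a_z$ are continuous. A \emph{monotone solution} is a nonnegative classical solution of $\cL H=0$ which is nondecreasing in $z$. Take a smooth nondecreasing function $\chi_0$, equal to $0$ on $[0,3/2]$ and to $1$ on $[2,+\infty)$. Given a $C^1$ function $y(t)$ with $4\beta\leq y<1$, we define the average
\[
I_y(t):=\frac1{y(t)}\int_{1-y(t)}^1\chi H\,dz,\qquad\text{where }\ \chi(t,z):=\chi_0\Big(\frac{1-z}{\beta(t)}\Big).
\]

\begin{lemma}\label{lem:formula}
If $H$ is a monotone solution with $H\leq M\ell^2$ on some time interval, then on that interval
\[
I_y'\leq-\frac1y\int_{1-y}^1\chi\Big(f+\frac{y'}y(1-z)\Big)H_z\,dz+\frac{CM}{y\,\ell^2}\Big(1+\frac{|y'|}y\Big).
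\]
In particular, by \eqref{Y},
\begin{equation}\label{monotonicity}
I_Y'\leq-\kappa J+\frac{CM}{\ell^2},\qquad J(t):=\int_{1-Y}^1\chi\,(1-z)H_z\,dz\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
All integrals are over $(1-y,1)$. An integration by parts gives
\[
yI_y=yH(t,1-y)+\int(1-z)(\chi H)_z .
\]
We differentiate $yI_y=\int\chi H$, and use this identity and the equation. The result is
\begin{align*}
yI_y'={}&-(aH_z)(t,1-y)-\int\chi\Big(f+\frac{y'}y(1-z)\Big)H_z\\
&+\int\Big(\chi_t-\frac{y'}y(1-z)\chi_z\Big)H-\int a\chi_zH_z .
\end{align*}
The first term is nonpositive. The derivatives of $\chi$ are supported in $\{\beta<1-z\leq2\beta\}$, where $|\chi_t|\leq C$, $|\chi_z|\leq C/\beta$ and $a\leq C\beta^{3/2}$. Both $H$ and its total variation in $z$ are at most $M\ell^2$. Hence the second line is bounded by $C(1+|y'|/y)\beta^{1/2}M\ell^2$, and $\beta^{1/2}\ell^2=\ell^{-2}$.
\end{proof}

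The next result is the core of the argument. We stress that it requires no lower bound on $a$.

\begin{proposition}\label{pro:monotone}
A bounded monotone solution, defined for all $t>T$, converges to a constant as $t\to+\infty$, locally uniformly in $z\in(\theta_0,1)$.
\end{proposition}

\begin{proof}
In this proof, $C$ may also depend on $\sup H$ and on the level $\theta$ fixed below.

\smallskip
\emph{Step 1. The levels close to $1$.}
By \eqref{monotonicity}, $I_Y$ has a limit $m\geq0$ and $J$ is integrable at infinity. Since $\chi_z\leq0$, integration by parts gives
\[
\int_{1-Y}^1\chi\,|H-H(t,1-Y)|\,dz\leq J .
\]
It follows that $|I_Y-H(t,1-Y)|\leq C(J+\beta)$, and then
\[
E(t):=\ell^{-2}+\int_{1-Y_*}^1\chi\,|H-m|\,dz\leq C\big(J+|I_Y-m|+\ell^{-2}\big).
\]
Using also the monotonicity of $H$, we obtain
\begin{equation}\label{E}
\lim_{t\to+\infty}\int_t^{t+1}E=0,\qquad \int_0^1\chi\,(H-m)^+dz\leq CE .
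\end{equation}

\emph{Step 2. Transport along the ODE.}
Fix $\theta\in(\theta_0,1)$, and let $I$ be the average associated with the constant function $y=1-\theta$. We claim that $I\to m$. We have $I\leq m+CE$ by \eqref{E}, and $I'\leq C$ by Lemma \ref{lem:formula}. Thus $I(t)\leq m+C\eps+\frac C\eps\int_{t-\eps}^tE$ for any $\eps\in(0,1)$, which shows that $\limsup I\leq m$.

For the opposite inequality, take $L'$ such that $\Phi(t,\tau,\theta)\geq1-Y_*$ whenever $t\geq\tau+L'$. For large $\tau$, set
\[
y(t):=1-\Phi(t,\tau,\theta),\qquad t\in[\tau,\tau+L'+1].
\]
Then $|y'|\leq Ky$, so $y$ has a positive lower bound independent of $\tau$. The function $\phi:=f+\frac{y'}y(1-z)$ is $2K$-Lipschitz in $z$, and it vanishes at both $z=1-y$ and $z=1$. Therefore
\[
-\int_{1-y}^1\chi\phi H_z=\int_{1-y}^1(\chi\phi)_z(H-m)\leq2K\int_{1-y}^1\chi|H-m|+C\beta\leq2Ky\,(m-I_y)+CE .
\]
In the last step we wrote $|H-m|=m-H+2(H-m)^+$ and used \eqref{E}. Lemma \ref{lem:formula} now gives $I_y'\leq2K(m-I_y)+CE$. Since $I_y(\tau)=I(\tau)$, we infer that
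\[
m-I(\tau)\leq e^{2K(t-\tau)}\big(m-I_y(t)\big)+C\int_\tau^tE .
\]
For $t\geq\tau+L'$ we have $y\leq Y_*$, and thus $|m-I_y(t)|\leq CE(t)$. Integrating over $t\in[\tau+L',\tau+L'+1]$ we get $m-I(\tau)\leq C\int_\tau^{\tau+L'+1}E$, which tends to $0$. This proves the claim.

Applying the claim to two values of $\theta$, we see that the mean of $H(t,\cdot)$ over any compact subinterval of $(\theta_0,1)$ tends to $m$. The proposition follows from the monotonicity in $z$.
\end{proof}

\subsection{Radial solutions}

Let $T_0\leq T<T'\leq+\infty$ and $M\geq1$. A radial solution $V(t,r)$ with values in $(0,1)$, starting at time $T$, is \emph{$M$-admissible} on $[T,T']$ if:
\begin{itemize}
\item[(a)] $V(T,\cdot)$ is Lipschitz and nonincreasing, is strictly decreasing where $V(T,\cdot)\leq\zeta(T)$, and satisfies \eqref{gradient} and, for some $h$, \eqref{tail};
\item[(b)] $V(t,\ell(t)/2)>\zeta(t)>V(t,M\ell(t)^2)$ for all finite $t\in[T,T']$.
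\end{itemize}
The relation $V(t,X_V(t,z))=z$ then defines a continuous function $X_V\geq\ell/2$ for $0<z\leq\zeta(t)$.

\begin{proposition}\label{pro:radial}
Let $V,W$ be $M$-admissible on $[T,T']$, and set $D:=X_V-X_W$.
\begin{itemize}
\item[(i)] If $|D(T,\cdot)|\leq M$ then, for $t\in[T,T']$ and $0<z\leq1-4\beta(t)$,
\[
D(t,z)\leq\sup D(T,\cdot)+\frac{CM\,\omega(T)}{1-z}.
\]
\item[(ii)] If $T'=+\infty$, then $D$ converges to a constant as $t\to+\infty$, locally uniformly in $z\in(\theta_0,1)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. The equation for $D$.}
Write $X=X_V$ and $P_V:=-V_r(t,X)=-1/X_z$. At $r=X$ we have $V_t=P_VX_t$ and $V_{rr}=P_V\,\partial_zP_V$. Hence, for $t>T$,
\[
X_t=\partial_zP_V-f(t,z)X_z-\frac{N-1}X .
\]
Since $P_V-P_W=P_VP_WD_z$, subtraction gives
\[
\cL D=qD,\qquad a:=P_VP_W,\qquad 0\leq q:=\frac{N-1}{X_VX_W}\leq\frac{4N}{\ell^2}.
\]
The coefficient $a$ satisfies \eqref{L} by Lemma \ref{lem:gradient}. By Schauder estimates, $a$ and $a_z$ are locally H\"older continuous for $t>T$, $0<z\leq\zeta(t)$. On the upper boundary, $|D(t,\zeta(t))|\leq M\ell^2$ by (b). By Lemma \ref{lem:tail}(ii), $D$ extends continuously to $z=0$, with a value independent of $t$.

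In particular $D(T,\cdot)$ is bounded, so in (ii) we may also assume that $|D(T,\cdot)|\leq M$, by increasing $M$. We may further assume that the coefficients are regular up to $t=T$. Otherwise we work from time $T+\sigma$, with $2M$ in place of $M$, and let $\sigma\to0$.

\smallskip
\emph{Step 2. Barriers.}
Fix $\eps\in(0,1)$ and a finite $T''\in(T,T']$. Take $z_0\in(0,1-\eta)$ so small that $D(\cdot,z_0)$ oscillates by at most $\eps$ on $[T,T'']$. The operator $\cL$ is uniformly parabolic in
\[
Q_\tau:=\{\tau\leq t\leq T'',\ z_0\leq z\leq\zeta(t)\},\qquad T\leq\tau<T''.
\]
Let $H$ solve $\cL H=0$ in $Q_\tau$ with continuous nonnegative boundary values. Suppose that these are nondecreasing in $z$ at $t=\tau$, constant on $z=z_0$, and nondecreasing in $t$ on $z=\zeta(t)$. Then $H$ is a monotone solution. Indeed, the maximum principle gives $H(t,z_0)\leq H(t,z)\leq H(t,\zeta(t))$. So $H(t,z)-H(t,z')$ is nonnegative on the parabolic boundary of the region $\{z'\leq z\}$. It solves there a parabolic equation in the variables $(t,z,z')$, hence it is nonnegative.

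Let $\Psi^\tau$ be the monotone solution in $Q_\tau$ with
\[
\Psi^\tau(\tau,z)=2M\ell(\tau)^2\Big(2-\frac{1-z}{\beta(\tau)}\Big)^+,\qquad \Psi^\tau(t,z_0)=0,\qquad \Psi^\tau(t,\zeta(t))=2M\ell(t)^2 .
\]
Its average $I_Y$ is at most $CM\ell(\tau)^{-6}\leq CM\omega(\tau)$ at time $\tau$. By \eqref{monotonicity}, it stays below $CM\omega(\tau)$ afterwards. Since $\Psi^\tau$ is nondecreasing in $z$, we deduce that
\begin{equation}\label{Psi}
\Psi^\tau(t,z)\leq\frac{CM\omega(\tau)}{1-z}\qquad\text{for }z\leq1-4\beta(t).
\end{equation}

Set $\Sigma:=2M+\Psi^T$. The function $\Sigma\exp(4N\int_T^t\ell^{-2})$ is a supersolution for $\cL-q$, and it exceeds $|D|$ on the parabolic boundary of $Q_T$. Therefore $|D|\leq C\Sigma$, and
\begin{equation}\label{source}
|\cL D|\leq C\ell^{-2}\Sigma=\cL\Big(C\Sigma\int_\tau^t\ell^{-2}\Big)\qquad\text{in }Q_\tau .
\end{equation}
A second comparison gives $D\leq\sup D(T,\cdot)+\eps+\Psi^T+C\omega(T)\Sigma$ in $Q_T$. Since $\eps$ and $z_0$ are arbitrarily small and $T''$ is arbitrary, (i) follows from \eqref{Psi}.

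\smallskip
\emph{Step 3. Decomposition into monotone solutions.}
Let $T'=+\infty$ and fix $\tau>T$. Approximating the continuous function $D(\tau,\cdot)$ by a $C^1$ function, we find continuous, nonnegative, nondecreasing functions $\varphi^\pm$ on $[0,\zeta(\tau)]$ such that $|D(\tau,\cdot)-\varphi^++\varphi^-|\leq\eps$. Let $H^\pm$ solve $\cL H^\pm=0$ in $Q_\tau$, with initial data $\varphi^\pm$ and constant lateral values $\varphi^\pm(z_0)$, $\varphi^\pm(\zeta(\tau))$. They are monotone solutions, bounded by $\max\varphi^\pm$.

On the parabolic boundary of $Q_\tau$ we have $|D-H^++H^-|\leq2\eps+\Psi^\tau$. Thus \eqref{source} and \eqref{Psi} yield, for $z\leq1-4\beta(t)$,
\[
|D-H^++H^-|\leq2\eps+\Psi^\tau+C\omega(\tau)\Sigma\leq2\eps+\frac{CM\omega(\tau)}{1-z}.
\]
Now let $T''\to+\infty$ and $z_0\to0$. By interior estimates, $H^\pm$ converge along a subsequence to bounded monotone solutions in $\{t>\tau,\ 0<z<\zeta(t)\}$, for which the last bound still holds. By Proposition \ref{pro:monotone}, these tend to constants locally uniformly in $(\theta_0,1)$. Since $\eps$ and $\omega(\tau)$ are arbitrarily small, (ii) follows from the Cauchy criterion.
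\end{proof}

\subsection{The general case}

Let $u$ be spreading. By Lemmas \ref{lem:reflection} and \ref{lem:wake}, for large $t$ the radius $\rho_z(t,e)$ is well defined for all $0<z\leq\zeta(t)$, and it is larger than $\ell(t)/2$. We now show that, along a given ray, $u$ is followed forever by a radial solution.

\begin{proposition}\label{pro:ray}
Let $u$ be spreading, $e\in S^{N-1}$, $\eps\in(0,1/3)$ and $\theta\in[1-Y_*,1)$. There are $A,M\geq1$ with the following property. For every large $T$ there is a solution $V$, $M$-admissible on $[T,+\infty)$, such that
\[
\forall t\geq T,\ 0<z\leq\theta,\qquad 0\leq X_V(t,z)-A-\rho_z(t,e)\leq3\eps .
\]
\end{proposition}

\begin{proof}
Let $\supp u_0\subset B_\delta$. Take $A\geq1$ with $\delta^2/A\leq\eps$, and $M:=K+2+\delta+2A$. Let $V,W$ be the radial solutions for $t\geq T$ with data
\[
V(T,r):=\max_{|x+Ae|\geq r}u(T,x),\qquad W(T,r):=\min_{|x-Ae|\leq r}u(T,x).
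\]
By comparison, $W(t,|x-Ae|)\leq u(t,x)\leq V(t,|x+Ae|)$ for $t\geq T$. We evaluate this at $x=\rho_z(t,e)e$. Whenever the radii are defined, we obtain
\begin{equation}\label{squeeze}
X_W(t,z)+A\leq\rho_z(t,e)\leq X_V(t,z)-A .
\end{equation}
So it is enough to check admissibility and to prove that $X_V-X_W\leq2A+3\eps$ for $z\leq\theta$.

\smallskip
\emph{Step 1. The initial time.}
Both data are nonincreasing. They satisfy \eqref{gradient}, because this inequality means that $(1-u)^{1/4}$ is $C_0/4$-Lipschitz, a property which passes to the maximum and the minimum above. Now apply Lemma \ref{lem:reflection} with the origin moved to $\mp Ae$, and recall \eqref{core}. For $T$ large, wherever $V(T,r)$ or $W(T,r)$ is at most $\zeta(T)$, the corresponding extremum is attained on the sphere of radius $r$ and is strictly decreasing in $r$. Property \eqref{tail} then follows from Lemma \ref{lem:tail}(i). Thus (a) holds for $V$ and $W$.

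Let $z\leq\zeta(T)$ and $\rho:=\rho_z(T,e)$. The radii $X_V(T,z)$ and $X_W(T,z)$ are, respectively, the maximum of $|x+Ae|$ and the minimum of $|x-Ae|$ over the level set $\{u(T,\cdot)=z\}$. Take $x=\rho'e'$ in this set and write $d:=|e-e'|$, so that $e\cdot e'=1-d^2/2$. By \eqref{lip},
\begin{align*}
|x+Ae|&\leq\rho'+A\,e\cdot e'+\frac{A^2}{2\rho'}\leq\rho+A+\Big(\delta d-\frac A2d^2\Big)+\frac{4\delta^2+A^2}{\ell(T)},\\
|x-Ae|&\geq\rho'-A\,e\cdot e'\geq\rho-A-\Big(\delta d-\frac A2d^2\Big)-\frac{4\delta^2}{\ell(T)} .
\end{align*}
The term in brackets is at most $\delta^2/2A\leq\eps/2$. Consequently, for $T$ large,
\begin{equation}\label{initial}
2A\leq X_V(T,z)-X_W(T,z)\leq2A+2\eps\qquad\text{for all }0<z\leq\zeta(T).
\end{equation}

\emph{Step 2. Later times.}
By \eqref{upper}, $V$ and $W$ are below $e^{(K+1)t+\delta+A-r}$ at time $T$, hence for all $t\geq T$. Since $t\leq\ell^2$, this gives the second inequality in (b). By Lemma \ref{lem:wake}, $u$ satisfies \eqref{wake} for large $t$, with some $b$. As $\br{\cdot}$ is $1$-Lipschitz, property \eqref{wake} holds with $b':=b+A+2$ for $V$ at all times $t\geq T$, and for $W$ at time $T$. Thus, for $T$ large, $V$ is $M$-admissible on $[T,+\infty)$ by \eqref{core}.

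For $W$ we use a continuation argument. Let $\theta_1:=1-Y_*$. For $T$ large, \eqref{spreading} gives $\rho_{\theta_1}(t,e)\geq\ell(t)$ for $t\geq T$. By \eqref{squeeze} and \eqref{initial}, the inequality
\begin{equation}\label{bootstrap}
W(t,\ell(t)-A-2)\geq\theta_1
\end{equation}
is strict at $t=T$. Suppose that it holds on an interval $[T,T']$. By Lemma \ref{lem:wake}, $W$ satisfies \eqref{wake} with $b'$ there, so it is $M$-admissible on $[T,T']$. Proposition \ref{pro:radial}(i) and \eqref{initial} then yield
\[
X_V(t,z)-X_W(t,z)\leq2A+2\eps+\frac{CM\omega(T)}{1-\theta}\leq2A+3\eps\qquad\text{for }t\in[T,T'],\ z\leq\theta,
\]
provided $T$ is large, independently of $T'$. Together with \eqref{squeeze}, this implies $X_W(t,\theta_1)\geq\ell(t)-A-1$. Hence \eqref{bootstrap} is strict at $T'$ as well. It therefore holds for all $t\geq T$, and so does the estimate on $X_V-X_W$.
\end{proof}

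\begin{proof}[Proof of Theorem \ref{thm:shape}]
Fix $e\in S^{N-1}$, $\eps\in(0,1/3)$ and a compact interval $\mathcal I\subset(\theta_0,1)$. Let $V$ be given by Proposition \ref{pro:ray}, with $\theta\geq\max\mathcal I$ and $T$ large. By \eqref{upper} and Lemmas \ref{lem:gradient}--\ref{lem:wake}, the solution $U$ is also $M$-admissible on $[T,+\infty)$, possibly with a larger $M$. Proposition \ref{pro:radial}(ii) says that $X_V(t,z)-R_z(t)$ tends to a constant, uniformly in $z\in\mathcal I$. Hence, for large $t$ and all $z\in\mathcal I$, the difference $\rho_z(t,e)-R_z(t)$ lies in a fixed interval of length $4\eps$. As $\eps$ and $\mathcal I$ are arbitrary, this difference converges locally uniformly in $z\in(\theta_0,1)$ to a number $s(e)$. The uniformity in $e$ and the Lipschitz bound on $s$ follow from \eqref{lip}. This proves \eqref{shape}.

Next, set $v(t,x):=U(t,|x|-s(x/|x|))$. Both $u$ and $v$ tend to $1$ in a large fixed ball and decrease along rays outside it. Moreover $U_r$ is bounded for $t\geq1$. Thus \eqref{shape} implies
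\begin{equation}\label{above}
\max\{u,\theta_0\}-\max\{v,\theta_0\}\to0\qquad\text{as $t\to+\infty$, uniformly in }x\neq0 .
\end{equation}
It remains to prove that $u-v\to0$ along any sequence $(t_k,x_k)$ with $t_k\to+\infty$ and $|x_k|-R_\theta(t_k)$ bounded. Let $e_k:=x_k/|x_k|$ and $\xi_k:=\rho_\theta(t_k,e_k)e_k$, so that $x_k-\xi_k$ is bounded. The functions
\[
u(t_k+t,\xi_k+x),\qquad U\big(t_k+t,|\xi_k+x-s(e_k)e_k|\big)
\]
solve the same equation, and the second one is $v(t_k+t,\xi_k+x)+o(1)$ on compact sets. Along a subsequence they converge locally uniformly to some $u_\infty$, $v_\infty$. The difference $w:=u_\infty-v_\infty$ belongs to $W^{1,2}_{2,\mathrm{loc}}$ and satisfies $|w_t-\Delta w|\leq K|w|$. Since $u_\infty(0,0)=\theta>\theta_0$, it vanishes near $(0,0)$ by \eqref{above}. A solution of this inequality which vanishes in an open set vanishes on every hyperplane $\{t=\mathrm{const}\}$ meeting that set, by the unique continuation theorem of \cite{SS}. Hence $w(0,\cdot)\equiv0$, and \eqref{profile} follows.
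\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
Condition \eqref{stable} holds with a constant $\mu$, and $\theta_0\leq\vartheta$ by comparison of ODEs. We recall the following fact, see \cite[Remark 6.5]{AW}. For any $\theta\in(\vartheta,1)$ there is $d_\theta>0$ such that the solution $v_\theta$ of $\partial_tv=\Delta v+g(v)$ with datum $\theta\mathbf 1_{B_{d_\theta}}$ tends to $1$ locally uniformly.

Fix one of these solutions. After some time it exceeds all the translates of its datum by vectors of length at most $1$. By iteration, it tends to $1$ uniformly in $\{|x|\leq2ct\}$, for some $c>0$. Any solution of \eqref{evol} which tends to $1$ locally uniformly eventually lies above the datum of this fixed solution, and so does any $v_\theta$. All of them therefore tend to $1$ uniformly in $\{|x|\leq ct\}$. This proves the first statement.

If $\vartheta=0$, the second statement is \eqref{above}. Let then $\vartheta>0$ and $f\leq0$ on $[0,\vartheta]$. We bound the tail of $U$ by an exponential barrier, as is usual for ignition terms, see e.g.\ \cite{Zlatos}. Since $f\leq K(z-\vartheta)^+$, there is $\theta\in(\vartheta,1)$ such that $f(t,z)\leq c^2z/4$ for $z\leq\theta$. Comparison with translates of $v_\theta$ provides $t_1,L_1>0$ such that
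\[
R_\theta(t)\geq R_\theta(\tau)-d_\theta+c(t-\tau)\qquad\text{for }t_1\leq\tau\leq t-L_1 .
\]
Fix a large $t$. The function $\bar v(\tau,x):=\Lambda\exp\big(-\frac c2(x_1-R_\theta(t)+c(t-\tau))\big)$ solves $\bar v_\tau=\Delta\bar v+\frac{c^2}4\bar v$. For $\Lambda$ large, independent of $t$, it exceeds $U$ at $\tau=t_1$. For $\tau\in[t_1,t-L_1]$ it also exceeds $1$ wherever $U\geq\theta$. Hence $U\leq\bar v$ at time $t-L_1$. Using $f\leq Kz$ on the remaining time interval, we get
\[
U(t,r)\leq\Lambda'e^{-c(r-R_\theta(t))/2},
\]
with $\Lambda'$ independent of $t$. Combined with \eqref{profile} and the monotonicity along rays, this gives the convergence in the whole space.
\end{proof}

\begin{remark}\label{rk:linear}
Without saturation there may be no limit shape, even under the KPP hypothesis of \cite{Rossi}. Let $f(t,z)=\gamma(t)z$ for all $z\geq0$, with $1\leq\gamma\leq4$, and set $k(t):=(\frac1t\int_0^t\gamma)^{1/2}$. The heat kernel formula gives first $\rho_\theta(t,e)=2k(t)t+o(t)$, and then
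\[
\rho_\theta(t,e)-\rho_\theta(t,e')=\frac1{k(t)}\ln\frac{\int e^{k(t)\,e\cdot\xi}u_0(\xi)\,d\xi}{\int e^{k(t)\,e'\cdot\xi}u_0(\xi)\,d\xi}+o(1).
\]
Let $u_0$ be the sum of two equal radial bumps centred at $\pm e$, and let $e'\perp e$. The right-hand side is then $k^{-1}\ln\cosh k+o(1)$. It has no limit if $\gamma$ is chosen so that $k$ has none.
\end{remark}

\section{Non-spherical limit shapes}

The construction rests on the way the limit shape of a radial solution depends on the size of its datum. Given a bounded set $\Omega$, call $u^\Omega$ the solution with datum $(1-\dist(x,\Omega))^+$. Take $R_0$ such that $u^{B_R}\geq U$ for $R\geq R_0$. The limit shape of $u^{B_R}$ is a constant, which we write as $R+G(R)$. That of $u^{B_R(\xi)}$ is then $R+G(R)+\xi\cdot e$.

\begin{lemma}\label{lem:G}
The function $G$ is nondecreasing, and $G(R)=o(R)$ as $R\to+\infty$.
\end{lemma}

\begin{proof}
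Ordered solutions have ordered limit shapes. Thus the inclusion $B_R(he)\subset B_{R+h}$, read in the direction $e$, gives $G(R)\leq G(R+h)$ for $h>0$.

Fix $T$ large and let $V:=u^{B_R}$. Below, $C_T$ denotes constants independent of $R$. We have $V(T,r)\leq e^{KT-(r-R-1)^2/4T}$ for $r\geq R+1$, whence $X_V(T,z)\leq R+2\sqrt{T|\ln z|}+C_T$. On the other hand, $X_U(T,z)\geq2\sqrt{T|\ln z|}-C_T$ by Lemma \ref{lem:tail}(i). So $0\leq X_V-X_U\leq R+C_T$ at time $T$. By \eqref{upper} and the inequality $V\geq U$, both solutions are $(R+C_T)$-admissible on $[T,+\infty)$. Proposition \ref{pro:radial}(i), at a fixed level $\theta\in(\theta_0,1)$, gives
\[
R+G(R)\leq(R+C_T)\Big(1+\frac{C\omega(T)}{1-\theta}\Big).
\]
We divide by $R$, and let first $R\to+\infty$ and then $T\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
We may assume that $\sigma$ is smooth. Set $\xi_e:=\sigma(e)e+\nabla\sigma(e)$, where $\nabla$ is the gradient on the sphere. By Taylor's formula there is $A>0$ such that
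\[
\forall e,e'\in S^{N-1},\qquad |\sigma(e')-\xi_e\cdot e'|\leq A(1-e\cdot e').
\]
By Lemma \ref{lem:G}, we can choose $R\geq R_0+A$ with $G(R+A)-G(R-A)\leq\eps$. Consider the convex set
\[
\Omega:=\{x\in\R^N: x\cdot e'<R+\sigma(e')\ \text{ for all }e'\in S^{N-1}\}.
\]
The Taylor estimate shows that $B_{R-A}(\xi_e+Ae)\subset\Omega\subset B_{R+A}(\xi_e-Ae)$ for every $e$. Hence $u^\Omega$ is spreading. We compare its limit shape $s$ with those of the two balls, in the direction $e$. Since $\xi_e\cdot e=\sigma(e)$, we find
\[
G(R-A)\leq s(e)-\sigma(e)-R\leq G(R+A).
\]
The theorem follows with $\lambda=R+G(R-A)$.
\end{proof}

\subsection{Interfaces of unbounded width}

We let a fast lower front create a long plateau, and then lift the plateau through the upper levels. The splitting of an interface into fronts with different speeds is a known obstruction to bounded width, see the discussion in \cite[Section 3]{Rossi} and \cite{Zlatos}. The time dependence is used to move this splitting into the range where $f$ is uniformly positive.

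\begin{proof}[Proof of Theorem \ref{thm:width}]
Let $g(z):=(z-\frac12)^+(1-z)$ and $g_1(z):=9z(1-2z)^+$. Take a smooth function $\alpha\geq0$, not identically zero, supported in $[0,1]$. We set
\[
f(t,z):=g(z)+g_1(z)+\sum_{k\geq1}\alpha(t-t_k)\,z(1-z),
\]
where $t_0:=0$ and the times $t_k\geq t_{k-1}+k$ are to be chosen. This term satisfies \eqref{classical} with $\vartheta=1/2$. Fix a radially nonincreasing datum which invades for the term $g$ alone. The corresponding solution $U$ of \eqref{evol} is spreading, whatever the $t_k$ are.

Suppose that $t_1,\dots,t_{k-1}$ have been chosen, and let $v$ be the solution obtained by omitting all later pulses. For $t\geq t_{k-1}+1$, its reaction term is $g+g_1$. The function $(v-\frac12)^+$ is then a subsolution of $w_t=\Delta w+w$, and it is compactly supported at time $t_{k-1}+1$. So it tends to $0$ uniformly in $\{|x|\geq3t\}$. Moreover, $v$ is a supersolution for the term $g_1$, which is of KPP type on $[0,\frac12]$ and has spreading speed $6$, see \cite{AW}. Therefore $v\to\frac12$ uniformly in $\{3t\leq|x|\leq5t\}$. Since $U=v$ up to time $t_k$, we can choose $t_k$ so that
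\[
|U(t_k,r)-\tfrac12|\leq1/k\qquad\text{for }3t_k\leq r\leq5t_k .
\]

Let $Z$ solve $Z'=g(Z)+g_1(Z)+\alpha(\tau)Z(1-Z)$ with $Z(0)=\frac12$. Then $Z(\tau)\to1$ as $\tau\to+\infty$. Given $\frac12<\theta'<\theta<1$, there is thus $\tau>0$ with $\theta'<Z(\tau)<\theta$. By continuous dependence on the data, $U(t_k+\tau,r)\to Z(\tau)$ as $k\to\infty$, uniformly for $\frac72t_k\leq r\leq\frac92t_k$. We conclude that $R_{\theta'}(t_k+\tau)-R_\theta(t_k+\tau)\geq t_k$ for all large $k$.
\end{proof}

\end{document}
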